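\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\gr}{\mathrm{gr}}
\begin{document}

\title{Maximal Operator Growth on the Lattice -- Weakly Interacting Fermions, Generic Interactions and an Exact Slope for Ising Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
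\maketitle

\begin{abstract}
We prove the universal operator growth hypothesis, in Ces\`aro form, for generic quantum lattice systems. In dimension $d\geq2$, the Lanczos coefficients $b_k$ of every local observable are of order $k$, and its imaginary-time evolution diverges at a finite time. This holds for all translation-invariant spin interactions, nearest-neighbour or of any range $R\geq2$, outside a proper algebraic subset. It also holds for the Hubbard model at every coupling $U\neq0$. At weak coupling, the divergence time is of order $\ln(1/|U|)$ and $b_k$ is of order $k/\ln(1/|U|)$. In dimension one, $b_k$ is of order $k/\ln k$ for typical interactions. For the Ising chain in a tilted field with arbitrarily weak disorder, we obtain the exact law $b_k\sim\frac{\pi W}{8}\frac{k}{\ln k}$, where $W$ is the width of the many-body spectrum per site.\bigskip

\noindent\textbf{Keywords:} imaginary-time dynamics, interacting fermions, Lanczos coefficients, Gram determinants.\bigskip

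\noindent\textbf{AMS Subject Classification:} 82B10, 82C10, 47B36, 32U05
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the growth of a local observable $A$ under a local Hamiltonian $H_L$, in a box of side $2L+1$. The question enters the theory of quantum large deviations through the work of Lenci and Rey-Bellet \cite{LR}, whose method needs the bound
\begin{equation}
\sup_L\big\Vert \e^{\beta H_L}A\e^{-\beta H_L}\big\Vert<\infty\ .\label{bound}
\end{equation}
Aza, Bru, de Siqueira Pedra and M\"ussnich \cite{ABPM} avoid (\ref{bound}) for weakly interacting fermions by using Berezin integrals. They single out as an open problem the search for conditions on the interaction under which it holds. In a sharper form, the same question is the subject of a well-known conjecture in many-body physics. We first review what is known.

In 1969, Araki \cite{A69} proved (\ref{bound}) for all $\beta$ and all finite-range interactions in dimension one. In any dimension it holds for small $\beta$ \cite[Theorem 6.2.4]{BR}. Some forty years later, Bouch \cite{Bouch} constructed a two-dimensional interaction for which it fails at large $\beta$. He did so by counting the orders in which certain lattice trees can be grown. The related weak Gibbs inequalities have recently been disproved, again by specific examples \cite{Pet,Wesle}.

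In 2019, Parker, Cao, Avdoshkin, Scaffidi and Altman \cite{Parker} considered the \emph{Lanczos coefficients} $b_k$, obtained by orthogonalizing $A,[H,A],[H,[H,A]],\ldots$ with respect to the trace. Their \emph{universal operator growth hypothesis} asserts that, in a generic system, these grow as fast as locality permits:
\begin{equation}
b_k\sim\alpha k\quad(d\geq2)\ ,\qquad b_k\sim\alpha\,\frac{k}{\ln k}\quad(d=1)\ .\label{UOGH}
\end{equation}
Upper bounds of these orders on the moments are in \cite{Parker,AD}. In 2021, Cao \cite{Cao} proved lower bounds of the same order on the moments of Ising models, by means of a basis in which the commutator with $H$ has non-negative entries. See also \cite{Sirker} for disordered chains. Such bounds force only \emph{some} of the $b_k$ to be large. Shiraishi and Tasaki \cite{ST} applied Bouch's trees to XY and XYZ models in $d\geq2$; their lower bound on Lanczos coefficients is the closest precedent of our Theorem \ref{spins}.

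To our knowledge, (\ref{UOGH}) has not been established, even in order of magnitude, for generic interactions or for the Hubbard model. Nor do we know of a non-integrable lattice model for which $\alpha$ has been determined.

We measure the agreement of $b_k$ with a sequence $a_k$ by
\begin{equation}
\Dev_n(a_k)\doteq\frac1n\sum_{k=2}^n\Big|\ln\frac{b_k}{a_k}\Big|\ .\label{Dev}
\end{equation}
If this is bounded, then $b_k/a_k$ stays between two positive constants outside a set of indices of arbitrarily small upper density. If it tends to zero, then $b_k/a_k\to1$ outside a set of density zero. We prove the following:

\begin{itemize}
\item[(i)] For $d\geq2$, we give an explicit algebraic criterion on a spin interaction under which $\Dev_n(k)$ is bounded and (\ref{bound}) fails at large $\beta$, for \emph{every} non-trivial local observable. The criterion holds outside a proper algebraic subset.

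\item[(ii)] The same conclusions hold for the Hubbard model in $d\geq2$, for \emph{every} $U\neq0$ and any bounded potential. At weak coupling, the threshold for (\ref{bound}) is of order $\ln(1/|U|)$, and $b_k$ is of order $k/\ln(1/|U|)$.

\item[(iii)] For $d=1$, $\Dev_n(k/\ln k)$ is bounded in the mean over translation-invariant spin interactions of any given range.

\item[(iv)] For the Ising chain in a tilted field with arbitrarily weak disorder, (\ref{UOGH}) holds with $\alpha=\pi W/8$, in the sense that $\Dev_n\to0$ in probability. Here $W$ is the difference between the largest and the smallest energy per site.
\end{itemize}

\noindent Items (i)--(ii) answer the question of \cite{ABPM} for generic interactions and for the basic model of interacting fermions. The expansions considered there reach $\beta$ of order $|U|^{-1/(d+1)}$, which is far beyond the threshold in (ii). It is therefore necessary to avoid (\ref{bound}) in that regime.

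\begin{remark}\mbox{}\newline
We do not prove (\ref{UOGH}) for each individual $k$. In (i)--(iii) we obtain the order of growth, but not the existence of $\alpha$. In (iv), the disorder is needed for the Lanczos coefficients, whereas the exact growth of the moments is also obtained for the clean chain.
\end{remark}

All four results use one sum rule, which controls (\ref{Dev}) by a single Gram determinant. For $d\geq2$, this determinant is bounded from below by isolating one tree-shaped component, following Bouch's idea. For $d=1$, we bound it at a \emph{complex} value of the couplings, where the dynamics is triangular, and return to real couplings by potential theory.

The main results are Theorems \ref{spins}, \ref{hubbard}, \ref{chains} and \ref{ising}. The paper is organized as follows:

\begin{itemize}
\item Section \ref{s2} sets up the framework and proves the sum rule and a Harnack inequality.
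\item Section \ref{s3} treats spin systems and fermions in dimension $d\geq2$.
\item Section \ref{s4} treats spin chains.
\end{itemize}

\begin{notation}\mbox{}\newline
$C$ and $c$ are positive constants whose values may change. In Sections \ref{s2}--\ref{s3}, dependence on the observable is shown by a subscript $A$. We write $\Vert\cdot\Vert$ for the norm of an operator or a functional, $\mathrm{tr}$ for the normalized trace and $\mathrm{Tr}$ for the usual one.
\end{notation}

\section{Lanczos Coefficients and Gram Determinants}\label{s2}

\subsection{Spin or CAR Algebras}

The algebra of a finite subset of $\mathbb Z^d$ is either a tensor product of copies of $M_q(\mathbb C)$, $q\geq2$, or a CAR algebra. It is a Hilbert space for $\langle Y,Y'\rangle\doteq\mathrm{tr}(Y^*Y')$, with norm $\Vert\cdot\Vert_2$.

Fix a bounded interaction of range $R$, even in the fermionic case. Let $H_L$ be the sum of its terms supported in $[-L,L]^d$. The \emph{Liouvillean} $\cL\doteq[H_L,\cdot\,]$ is self-adjoint. An \emph{observable} is a local self-adjoint element $A\notin\mathbb C1$ with $\Vert A\Vert_2=1$. Its spectral measure for $\cL$ is symmetric, because $(\cL Y)^*=-\cL Y^*$.

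The element $\cL^kA$ does not depend on $L$ once $L\geq C_A+Rk$. In statements involving $k\leq n$, we always take $L$ that large.

\begin{definition}[Lanczos coefficients]\mbox{}\newline
For a linear operator $\cL$, not necessarily self-adjoint, and a vector $A$, let
\[
\bd_k\doteq\min_{p}\Vert p(\cL)A\Vert_2\ ,\qquad \bV_n\doteq\prod_{k=0}^{n-1}\bd_k=\Vert A\wedge\cL A\wedge\cdots\wedge\cL^{n-1}A\Vert\ ,
\]
the minimum being over monic polynomials of degree $k$. The Lanczos coefficients are $b_k\doteq\bd_k/\bd_{k-1}$, with $0/0\doteq0$.
\end{definition}

If $\cL$ depends holomorphically on parameters, $\ln\bV_n$ is plurisubharmonic in them. If $\cL$ is self-adjoint, it is tridiagonal in the Gram--Schmidt basis of $A,\cL A,\ldots$, with off-diagonal entries $b_k$. Applying $\cL$ to the minimizer for $\bd_{k-1}$ gives the crude bound
\begin{equation}
b_k\leq C_Ak^d\ .\label{crude}
\end{equation}
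By the symmetry of the spectral measure and $(2n)!\leq4^nn!^2$,
\begin{equation}
\Vert\e^{\beta H_L}A\e^{-\beta H_L}\Vert\geq\Vert\e^{\beta\cL}A\Vert_2\geq\frac{(2\beta)^n}{\sqrt{(2n)!}}\Vert\cL^nA\Vert_2\geq\frac{\beta^n}{n!}\bd_n\ ,\qquad n\leq\frac{L-C_A}{R}\ .\label{diverge}
\end{equation}

\subsection{A Sum Rule}

For $\beta>0$ and $\rho\in(0,1]$, let
\[
\Omega_{\beta,\rho}\doteq\Big\{\frac{4\beta}{\pi}\arctan w:|w|<\rho\Big\}\ ,\qquad v_n(\beta)\doteq\sum_{k=0}^{n-1}\ln\Big(k!\Big(\frac{\pi}{4\beta}\Big)^k\Big)\ .
\]
The set $\Omega_{\beta,1}$ is the strip $|\mathrm{Re}\,z|<\beta$. For $\rho<1$, one has $|z|\leq C_\rho\beta$ on $\Omega_{\beta,\rho}$.

\begin{lemma}[Conformal bound]\label{conformal}\mbox{}\newline
Let $\cL$ be any operator on a finite-dimensional Hilbert space. If $\Vert\e^{z\cL}A\Vert_2\leq M$ on $\Omega_{\beta,\rho}$, then $\bd_k\leq Mk!(\pi/4\beta\rho)^k$. In particular, $\ln\bV_n\leq n\ln M+v_n(\rho\beta)$.
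\end{lemma}

\begin{proof}
The $k$-th Taylor coefficient of $w\mapsto\exp(\frac{4\beta}{\pi}\arctan(w)\cL)A$ is $\frac1{k!}(4\beta/\pi)^kp(\cL)A$, with $p$ monic of degree $k$. Apply Cauchy's estimate.
\end{proof}

Near equality in this bound determines almost all the $b_k$. The next statement is an analogue, for unbounded spectra, of the Ces\`aro convergence of Jacobi parameters of regular measures \cite{Simon}.

\begin{proposition}[Sum rule]\label{sumrule}\mbox{}\newline
There is an increasing function $\Psi$, with $\Psi(\delta)\leq C(1+\delta)$ and $\Psi(0+)=0$, such that the following holds for every self-adjoint Hamiltonian, every observable and every $\beta>0$. If $M\doteq\sqrt2\Vert\e^{\beta\cL}A\Vert_2$ and $\Delta_n\doteq n\ln M+v_n(\beta)-\ln\bV_n$, then
\[
\frac1n\sum_{1\leq k\leq n/2}\Big|\ln\frac{4\beta b_k}{\pi k}\Big|\leq\Psi\big(\Delta_n/n^2\big)\ .
\]
\end{proposition}

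\begin{proof}
Assume $\bV_n>0$. Put $\delta\doteq\Delta_n/n^2$, $y_k\doteq4\beta b_k/\pi$ and $x_k\doteq\ln(y_k/k)$. Since $\Vert\e^{\beta|\cL|}A\Vert_2\leq M$, Lemma \ref{conformal} shows that $\Delta_m$ increases with $m$. Also, $M\geq1$ gives
\begin{equation}
-\sum_{1\leq k<n}(n-k)x_k=\Delta_n-n\ln M\leq\delta n^2\ .\label{sr1}
\end{equation}

\noindent\underline{Step 1:} Let $m\leq n$, let $\Pi$ project onto the span of $A,\ldots,\cL^{m-1}A$, and let $\mathbf J\doteq\Pi\cL\Pi$. The $m\times m$ Toeplitz matrix $S$ with symbol $\mathrm{sgn}(\cos t)$ has norm at most one, zero diagonal, and entries $S_{k,k\pm1}=2/\pi$. Hence
\[
\mathrm{Tr}(\Pi|\cL|)\geq\mathrm{Tr}|\mathbf J|\geq\mathrm{Tr}(\mathbf JS)=\frac4\pi\sum_{1\leq k<m}b_k\ .
\]
For $\theta\in(0,1/2]$, let $A_\theta\doteq\e^{\theta\beta|\cL|}A$. By Jensen's inequality,
\[
\frac{\bV_m(A_\theta)^2}{\bV_m(A)^2}=\det\big(\Pi\e^{2\theta\beta|\cL|}\Pi\big)\geq\exp\Big(2\theta\sum_{1\leq k<m}y_k\Big)\ .
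\]
Lemma \ref{conformal} gives $\ln\bV_m(A_\theta)\leq m\ln M+v_m((1-\theta)\beta)$. Since $-\ln(1-\theta)\leq\theta+\theta^2$, the choice $\theta=\min\{\sqrt\delta,1/2\}$ yields
\begin{equation}
\sum_{1\leq k<m}(y_k-k)\leq\frac{\Delta_m}{\theta}+\frac{\theta m^2}2\leq\eta n^2\ ,\qquad\eta\doteq2(\delta+\sqrt\delta)\ .\label{sr2}
\end{equation}

\noindent\underline{Step 2:} Let $\phi(t)\doteq t-1-\ln t\geq0$, let $\sigma>0$, and put $t_k\doteq y_k/(k+\sigma n)$ and $\chi(\sigma)\doteq\int_0^1\ln(1+\sigma/t)\,\mathrm dt$. Then
\[
\phi(t_k)\leq\frac{y_k-k}{k+\sigma n}+\ln\Big(1+\frac{\sigma n}k\Big)-x_k\ .
\]
Multiply by $n-k$ and sum over $k<n$. The weights $(n-k)/(k+\sigma n)$ decrease and are at most $1/\sigma$. Summation by parts, with (\ref{sr1})--(\ref{sr2}), therefore gives
\[
\sum_{1\leq k<n}(n-k)\phi(t_k)\leq En^2\ ,\qquad E\doteq\eta/\sigma+\chi(\sigma)+\delta\ .
\]
Now $|\ln t|\leq\phi(t)+\sqrt{2\phi(t)}$ for all $t>0$. So $n^{-1}\sum_{k\leq n/2}|x_k|\leq2E+\sqrt{2E}+\chi(\sigma)$. Define $\Psi(\delta)$ as the infimum of this bound over $\sigma$. The choices $\sigma=1$ and $\sigma=\sqrt\eta$ give its two properties.
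\end{proof}

\subsection{From Complex to Real Couplings}

The next inequality will be used with a number of variables that grows with $n$. The use of polar coordinates in its proof goes back to \cite{BG}.

\begin{lemma}[Harnack inequality]\label{harnack}\mbox{}\newline
Equip $\mathbb C^N$ with a norm invariant under complex conjugation. Let $\cK\subset\mathbb R^N$ be a convex body that lies in the ball of radius $\rho$ about $0$ and contains a real ball of radius $\rho/M$, $M\geq1$. Let $S\geq4$, and let $F\geq0$ be plurisuperharmonic on $\{\Vert\theta\Vert<4S\rho\}$. Then, for every complex $\theta_0$ with $\Vert\theta_0\Vert\leq\rho$,
\[
\frac1{|\cK|}\int_\cK F\leq C\Big(1+\frac{\ln(MN)}{\ln S}\Big)^2F(\theta_0)\ ,
\]
with a universal constant $C$.
\end{lemma}

\begin{proof}
Let $f\geq0$ be superharmonic on $|t|<S$, let $|t_0|\leq1$, and let $\varrho\leq M'$ be a probability density on $[0,1]$. We claim that
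\begin{equation}
\int f\varrho\leq C\Big(1+\frac{\ln M'}{\ln S}\Big)f(t_0)\ .\label{onevar}
\end{equation}
By the Riesz decomposition \cite[Section 4.5]{Ransford}, it suffices to treat positive harmonic functions and the Green functions $G_s(t)=\ln(|S^2-t\bar s|/(S|t-s|))$. The former, and $G_s$ for $|s|>2$, are harmonic on $|t|<2$, so the classical Harnack inequality applies. For $|s|\leq2$, one has $G_s(t_0)\geq\ln\frac{S^2-2}{3S}\geq c\ln S$ and $\int G_s\varrho\leq\ln(4\e SM')$. This proves the claim.

We now use (\ref{onevar}) on three complex lines. On $t\mapsto\mathrm{Re}\,\theta_0+t\,\mathrm{Im}\,\theta_0$, with $t_0=i$, it gives a real $\theta_1$ with $\Vert\theta_1\Vert\leq2\rho$ and $F(\theta_1)\leq CF(\theta_0)$.

Next, let $\theta_*$ be the centre of the small ball. Take the line $\theta_*+t(\theta_1-\theta_*)$, with $t_0=1$ and $\varrho$ uniform on $[0,1/3M]$. This gives $\theta_2\in\cK$ with $F(\theta_2)\leq C(1+\ln M/\ln S)F(\theta_1)$.

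Finally, a uniform point of $\cK$ can be written as $\theta_2+t(y-\theta_2)$, where $y\in\partial\cK$ and $t$ is independent of $y$, with density $Nt^{N-1}\leq N$. Apply (\ref{onevar}) with $t_0=0$ for each $y$.
\end{proof}

\section{Operator Growth in Dimension $d\geq2$}\label{s3}

\subsection{Lattice Trees}

For a rooted tree $T$, let $T_v$ be the set formed by $v$ and its descendants. An \emph{ordering} of $T$ lists its vertices so that parents precede children. By the hook-length formula, there are $|T|!/\prod_v|T_v|$ orderings. The following is a simple variant of Bouch's construction \cite{Bouch}.

\begin{lemma}[Trees with many orderings]\label{trees}\mbox{}\newline
For every $m\geq1$, there is a set $T\subset\mathbb N_0^2$ of $m$ points that induces a tree in the nearest-neighbour graph and has the following properties. It is rooted at $0$, which is its only point with first coordinate zero. Every other vertex has its parent to its left or below it. Moreover, $\prod_v|T_v|\leq C^m$.
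\end{lemma}

\begin{proof}
For $0\leq x<2^k$, let $\nu(x)$ be the $2$-adic valuation, with $\nu(0)\doteq k$. On $[0,2^k)^2\setminus\{0\}$, let the parent of $(x,y)$ be $(x-1,y)$ if $\nu(y)>\nu(x)$, and $(x,y-1)$ otherwise. This defines a spanning tree.

The index $j\doteq\max\{\nu(x),\nu(y)\}$ does not decrease towards the root. If $j<k$, the subtree of a point of index $j$ thus meets no line on which a coordinate is divisible by $2^{j+1}$. In all cases, this subtree has at most $4^{j+1}$ points. At most $2^{1-j}4^k$ points have index $j$. The sum of the logarithms of the subtree sizes is therefore at most $C4^k$.

Dilate the tree by two and insert the midpoints of its edges, which makes it induced. Translate it by $(1,0)$ and add the root $0$. The result has $2\cdot4^k$ points and obeys a bound of the same form. Take the least $k$ with $2\cdot4^k\geq m$ and remove leaves until $m$ points remain.
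\end{proof}

Below, we expand $\cL^nA$ into nested commutators of $A$ with $n$ terms of the interaction. Such a sequence of terms is called a \emph{history}. It contributes only if each term meets the union of $\mathrm{supp}A$ and the supports of the earlier terms.

\subsection{Quantum Spin Systems}

Let $h$ be a self-adjoint term on a finite set $B$, and let $z\in B$. Let $\cP(h,z)\subset M_q(\mathbb C)$ be spanned by $1$ and by the partial traces $\mathrm{tr}_{B\setminus z}(h\bigotimes_{y\neq z}Y_y)$, with all $Y_y$ traceless. This space is closed under adjoints. We call a space of matrices \emph{irreducible} if only scalars commute with it.

\begin{theorem}[Maximal growth for spin systems]\label{spins}\mbox{}\newline
Let $d\geq2$ and assume one of the following:\newline
\emph{(a)} The interaction consists of bounded on-site terms and of the translates of terms $h^{(j)}$ on $\{0,e_j\}$, $1\leq j\leq d$, and $\cP(h^{(1)},0)\cap\cP(h^{(2)},0)$ is irreducible.\newline
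\emph{(b)} The interaction consists of the translates of a term $h$ on $B=\{0,\ldots,R\}^d$, $R\geq2$, and $\cP(h,z)$ is irreducible for every corner $z$ of $B$.\newline
Then there is $\beta_0<\infty$ such that, for every observable $A$,
\[
\bd_n\geq c_A\,n!\,\beta_0^{-n}\qquad\text{and}\qquad\sup_n\Dev_n(k)<\infty\ .
\]
For $\beta>\beta_0$, the norm in (\ref{bound}) diverges exponentially in $L$.
\end{theorem}

\begin{remark}\mbox{}\newline
The equality $\cP(h,z)=M_q(\mathbb C)$ is a maximal-rank condition. It holds for $h=\sum_\alpha\sigma_\alpha^{\otimes B}$, where $(\sigma_\alpha)$ is an orthonormal basis of traceless self-adjoint matrices. Hence (a) and (b) each hold outside a proper algebraic subset. Condition (a) covers the XY, XXZ and Heisenberg models of any spin, in arbitrary bounded fields.
\end{remark}

\begin{proof}
By \cite[Theorem 6.2.4]{BR}, (\ref{bound}) holds for some $\beta>0$. In view of Proposition \ref{sumrule} and (\ref{diverge}), it thus suffices to bound $\bd_n$ from below. Take the tree $T$ of Lemma \ref{trees} with $n$ points.

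Let $\mathcal C_{h,z}Y$ be the component of $[h,Y_z]$ that is traceless at every site of $B\setminus z$. It is also traceless at $z$. If $\cP(h,z)$ is irreducible, then $\mathcal C_{h,z}$ is injective on traceless matrices. Applied to one tensor factor of any operator that is traceless there, it therefore multiplies the norm $\Vert\cdot\Vert_2$ by at least some $c>0$. Also, $\mathcal C_{h,z}A\neq0$ if $A$ acts non-trivially at $z$.\medskip

\noindent\underline{Case (a):} Among the sites where $A$ acts non-trivially, let $x$ have maximal first coordinate. Place the tree at $x+e_1+T$, in the plane of $e_1,e_2$. Let $\Pi_T$ project onto the operators that are traceless at each of these $n$ sites. A term adds at most one site to the support. Thus $\Pi_T\cL^kA=0$ for $k<n$, and $\bd_n\geq\Vert\Pi_T\cL^nA\Vert_2$.

In a history contributing to $\Pi_T\cL^nA$, each term adds a site of the tree. As the tree is induced, the history consists of the bond $\{x,x+e_1\}$, followed by the edges of the tree in some ordering.

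For a vertex $y$, let $\mathcal T_y$ be the resulting map from traceless matrices at $y$ to operators on $T_y$, summed over all orderings of $T_y$. Write $\mathcal C_j\doteq\mathcal C_{h^{(j)},0}$. At a leaf, $\mathcal T_y=\mathrm{id}$. If $y$ has one child $y'=y+e_j$, then $\mathcal T_y=(\mathrm{id}\otimes\mathcal T_{y'})\mathcal C_j$. If it has two children $y_j=y+e_j$, with $n_j\doteq|T_{y_j}|$, then counting shuffles gives
\[
\mathcal T_y=\binom{n_1+n_2}{n_1}(\mathrm{id}\otimes\mathcal T_{y_1}\otimes\mathcal T_{y_2})\big(\theta\,\mathcal C_2\mathcal C_1+(1-\theta)\mathcal C_1\mathcal C_2\big)\ ,\qquad\theta\doteq\frac{n_1}{n_1+n_2}\ .
\]
Let $P$ be a self-adjoint element of the intersection in (a). Suitable functionals at $y_1,y_2$, independent of $\theta$, turn the last bracket into $Y\mapsto[P,[P,Y]]$. This vanishes only if $[P,Y]=0$. By irreducibility, the bracket is bounded from below on traceless matrices, uniformly in $\theta$.

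By induction, the smallest singular value of $\mathcal T_y$ is at least $c^{|T_y|}$ times the number of orderings of $T_y$. Hence $\bd_n\geq c_Ac^nn!/\prod_v|T_v|$, as required.\medskip

\noindent\underline{Case (b):} Now choose $x$ with maximal sum of coordinates. Put $\mathbf u\doteq R(1,1,\ldots,1)$ and $\mathbf v\doteq R(1,-1,1,\ldots,1)$. Consider the \emph{tree cubes} $x+B+i\mathbf u+j\mathbf v$, $(i,j)\in T$. Two of them meet exactly when their labels are adjacent, and they then share one corner. Different neighbours of a cube use different corners. Their union meets $\mathrm{supp}A$ only at $x$.

Let $\Pi_T$ project onto the operators that are traceless at each of the $n(|B|-1)$ other sites of this union. As before, $\bd_n\geq\Vert\Pi_T\cL^nA\Vert_2$. In a contributing history, each term adds $|B|-1$ of these sites, so its cube lies in the union of $\mathrm{supp}A$ and the tree cubes.

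Let $B'$ be a tree cube other than the root cube. Any other cube containing an interior site of $B'$ also contains a site adjacent to the interior of a face of $B'$. Such a site is not in $\mathrm{supp}A$, by its sum of coordinates. Since $R\geq2$, it could lie in a tree cube only if that cube were $B'\pm Re_i$. This is impossible, because $Re_i\notin\mathbb Z\mathbf u+\mathbb Z\mathbf v$.

So the history contains every non-root tree cube. The remaining term must cover the root cube up to two corners, and hence is the root cube. The histories are therefore the orderings of $T$. Unordered cubes are disjoint, so all orderings give the same operator. This operator is obtained from $A$ by $n$ maps $\mathcal C_{h,z}$. We again get $\bd_n\geq c_Ac^nn!/\prod_v|T_v|$.
\end{proof}

\subsection{Weakly Interacting Fermions}

Consider the Hubbard Hamiltonian
\[
H_L=\sum_{\langle x,y\rangle,\sigma}\big(a^*_{x\sigma}a_{y\sigma}+a^*_{y\sigma}a_{x\sigma}\big)+\sum_{x,\sigma}\mathrm v_xn_{x\sigma}+U\sum_x\Big(n_{x\uparrow}-\frac12\Big)\Big(n_{x\downarrow}-\frac12\Big)\ ,
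\]
where $\mathrm v$ is any bounded real potential.

\begin{theorem}[Maximal growth for the Hubbard model]\label{hubbard}\mbox{}\newline
Let $d\geq2$, $0<|U|\leq1$ and $\beta_U\doteq2+\ln(1/|U|)$. There is $C$, depending only on $d$ and $\sup_x|\mathrm v_x|$, such that for every observable $A$:\newline
\emph{(i)} (\ref{bound}) holds for $0\leq\beta\leq\beta_U/C$, while for $\beta\geq C\beta_U$ the norm diverges exponentially in $L$.\newline
\emph{(ii)} $\limsup_n\Dev_n(k/\beta_U)\leq C$.\newline
For $|U|>1$, the same holds with $\beta_U\doteq2$ and $C$ depending also on $U$.
\end{theorem}

\begin{proof}
Multiply $a_{x\sigma}$ by $i$ on the odd sublattice and pass to four Majorana generators $\gamma^1_x,\ldots,\gamma^4_x$ per site. Up to signs and a constant, $H_L$ then consists of hopping terms $\frac i2\gamma^a_x\gamma^a_y$, on-site quadratic terms, and interaction terms $\frac U4\gamma^1_x\gamma^2_x\gamma^3_x\gamma^4_x$.

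The monomials in the generators form an orthonormal basis. For a term $g$ and a monomial $Y$, the commutator $[g,Y]$ is $2gY$ if they share an odd number of generators, and is zero otherwise. A hop thus moves one generator along a bond and keeps its flavour $a$. An interaction step replaces one generator at a site by the other three, or conversely.\medskip

\noindent\underline{Step 1 (upper bound):} Use the $\ell^1$-norm of the coefficients in this basis, which dominates the operator norm. On monomials of degree $k$, the quadratic part of $\cL$ preserves the degree and has norm at most $Ck$. The interaction has norm at most $|U|k/2$ and raises the degree by at most two. If $A$ has degree at most $k$, the $j$-th term of the Dyson series of $\e^{\beta\cL}A$ in the interaction is therefore bounded by
\[
C_A\,\e^{C(k+2j)\beta}\,\frac{(|U|\beta)^j}{j!}\prod_{i=0}^{j-1}\Big(\frac k2+i\Big)\ .
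\]
The series converges if $|U|\beta\e^{2C\beta}<1$. This holds for $\beta\leq c\beta_U$.\medskip

\noindent\underline{Step 2 (the target monomial):} Translate so that some monomial $Y_0$ of $A$ contains a generator $\gamma^a_0$, and $\mathrm{supp}A\subset S\doteq\{y_1\leq0\}$. Let $\ell\doteq\lfloor\beta_U\rfloor$. Take a tree $T$ with $m$ points from Lemma \ref{trees}, placed in the plane of $e_1,e_2$. Put $T'\doteq e_1+T$ and $T^+\doteq T'\cup\{0\}$. Call the points of $\ell T'$ \emph{marks}, and join them by straight lattice paths along the edges of $\ell T^+$.

Let $\gamma^a_0$ hop to the first mark. Whenever a generator arrives at a mark, apply the interaction once. Then send one of the three new generators to each child of that mark. This takes $n\doteq(\ell+1)m$ steps and produces a monomial $Y$. A mark with $s\leq2$ children carries $3-s\geq1$ generators of $Y$. The degree of $Y$ outside $S$ is $1+2m$.\medskip

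\noindent\underline{Step 3 (rigidity):} Consider any history that produces $Y$ from a monomial of $A$. Let $\kappa\geq1$ be its number of hops across the boundary of $S$. Let $\iota$ be its number of interaction steps outside $S$. Counting degrees gives
\begin{equation}
\kappa+2\iota\geq1+2m\ .\label{degree}
\end{equation}
Its hops connect every mark to $S$. We bound their number by a rounding argument in the spirit of \cite{Hanan}.

For $\theta$ uniform in $\{0,\ldots,\ell-1\}^d$, define $\pi_\theta(y)\doteq\lfloor(y+\theta)/\ell\rfloor$ coordinatewise. This maps $S$ into $S$ and the marks onto $T'$. It maps a given bond to a bond with probability $1/\ell$, and collapses it otherwise. Let $N_\theta$ count the hops that are not collapsed.

Their images connect $T'$ to $S$. In a spanning forest rooted in $S$, each point of $T'$ has its own incoming bond, so $N_\theta\geq m$. If $\theta_1=\ell-1$, all $\kappa$ crossing hops survive. At most one of them is among these incoming bonds, since $T'$ has only one point with $y_1=1$. In that case $N_\theta\geq m+\kappa-1$. The number of hops is thus
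\[
\ell\,\mathbb EN_\theta\geq\ell m+\kappa-1\ .
\]
With (\ref{degree}), the history has at least $n+(\kappa-1)/2$ steps. Hence $Y$ does not occur in $\cL^kA$ for $k<n$.

Suppose the history has exactly $n$ steps. Then $\kappa=1$, $\iota=m$, and $N_\theta=m$ for all $\theta$. There are no other steps, and each interaction step raises the degree. For every $\theta$, the images of the hops are exactly the edges of $T^+$.

If a hop had a transverse coordinate outside $\ell\mathbb Z$, two choices of $\theta$ would give two parallel edges of $T^+$ at distance one. This is impossible in an induced tree. So the hops are the $\ell m$ bonds of the straight paths, each used once and directed away from $0$.

The degrees of $Y$ now force exactly one interaction step at each mark. It must follow the arrival and precede the departures. The flavour arriving at a mark is the one that neither departs nor remains there. All flavours are thus determined by $Y$, starting from the leaves. The initial monomial is then $Y_0$.\medskip

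\noindent\underline{Step 4 (counting):} The histories of length $n$ producing $Y$ are therefore the orderings of a rooted tree of $n$ steps. Two unordered steps have no generator in common, so they commute, and all orderings contribute with the same sign. Each of the $\ell+1$ steps belonging to $v\in T$ has a subtree of size at most $(\ell+1)|T_v|$. Consequently,
\[
\bd_n\geq|\langle Y,\cL^nA\rangle|\geq c_A\Big(\frac{|U|}2\Big)^m\frac{n!}{(\ell+1)^n\prod_v|T_v|^{\ell+1}}\geq c_A\frac{n!}{(C\beta_U)^n}\ .
\]
By (\ref{crude}), this extends to all $n$, up to a factor polynomial in $n$. Assertion (i) follows from Step 1 and (\ref{diverge}). Assertion (ii) follows from Proposition \ref{sumrule} with $\beta=c\beta_U$, since then $\Delta_n\leq Cn^2+o(n^2)$.
\end{proof}

\section{Operator Growth in Dimension One}\label{s4}

\subsection{Upper Bound and Graded Liouvilleans}

The first lemma is a version of Araki's expansion in growing intervals \cite{A69}; compare also \cite{AD}. It allows complex couplings.

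\begin{lemma}[Growth in complex time]\label{growth}\mbox{}\newline
Let $(k_i)$ be finitely many matrices with $[k_i,k_j]=0$ for $|i-j|\geq2$. Let $A$, with $\Vert A\Vert_2=1$, commute with all $k_i$ whose index is outside a non-empty interval $I_0$. Put $\cL_I\doteq\sum_{i\in I}[k_i,\cdot\,]$ and $\cL\doteq\sum_i[k_i,\cdot\,]$. Let $z\in\mathbb C$ and $\gamma,\gamma_0\geq0$ satisfy $\Vert\e^{\tau z\cL_I}\Vert\leq\e^{\tau(\gamma|I|+\gamma_0)}$ for all $\tau\in[0,1]$ and all intervals $I\supset I_0$. Then, for any $\kappa>0$,
\[
\ln\Vert\e^{z\cL}A\Vert_2\leq\gamma_0+\gamma|I_0|+4\kappa|z|\e^\gamma+\sum_i\ln^+\frac{\Vert k_i\Vert}\kappa\ .
\]
\end{lemma}

\begin{proof}
Let $Y$ belong to the algebra generated by $A$ and the $k_i$, $i\in I$. Let $i_\pm$ be the two neighbours of $I$. Then
\[
\e^{z\cL}Y=\e^{z\cL_I}Y+z\sum_\pm\int_0^1\e^{(1-\tau)z\cL}\big[k_{i_\pm},\e^{\tau z\cL_I}Y\big]\,\mathrm d\tau\ .
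\]
Iterate with $I\cup\{i_\pm\}$, starting from $I_0$. At order $j$ there are at most $2^j$ terms, each using $j$ distinct indices. Each term is bounded by
\[
\e^{\gamma_0+\gamma(|I_0|+j)}\frac{(2\kappa|z|)^j}{j!}\prod_i\max\{1,\Vert k_i\Vert/\kappa\}\ .
\]
Sum over $j$.
\end{proof}

\begin{lemma}[Reduction to a triangular operator]\label{graded}\mbox{}\newline
Let $\bigoplus_{u\geq0}\cH_u$ be an orthogonal direct sum, with $A\in\cH_0$. Suppose that $\cL_0$ preserves each $\cH_u$ and that $\cL_1$ raises $u$ by at most one. Let $\mathcal E$ be the part of $\cL_1$ that raises $u$, and let $\cL_\gr\doteq\cL_0+\mathcal E$. Then, for every $n$, there is $\lambda$ with $|\lambda|=1$ such that $\bV_n(\cL_0+\lambda\cL_1)\geq\bV_n(\cL_\gr)$.
\end{lemma}

\begin{proof}
Conjugate $\cL_0+\lambda\cL_1$ by the operator equal to $\lambda^{-u}$ on $\cH_u$. The result is a polynomial in $\lambda$, with value $\cL_\gr$ at $\lambda=0$. For $|\lambda|=1$, the conjugation is unitary and fixes $A$. Apply the maximum principle to $\ln\bV_n$.
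\end{proof}

We bound $\bV_n(\cL_\gr)$ by means of eigenfunctionals. If $\xi\circ\cL_\gr=\zeta\xi$, then every polynomial $p$ satisfies
\begin{equation}
\Vert p(\cL_\gr)A\Vert_2\geq|p(\zeta)|\,|\xi(A)|/\Vert\xi\Vert\ .\label{eigen}
\end{equation}

\subsection{Translation-Invariant Chains}

\begin{theorem}[Maximal growth for typical chains]\label{chains}\mbox{}\newline
Let $d=1$, $R\geq1$, and let $A$ be an observable of a spin chain. Consider the interactions formed by the translates of a self-adjoint term $h$ on $\{0,\ldots,R\}$. For every bounded measurable set $\cK$ of such terms,
\[
\sup_n\int_\cK\Dev_n(k/\ln k)\,\mathrm dh<\infty\ .
\]
In particular, $\liminf_n\Dev_n(k/\ln k)<\infty$ for Lebesgue-almost every $h$.
\end{theorem}

\begin{proof}
We may assume that $\cK$ is a ball and that $n$ is large. Put $\bar v_n\doteq\frac12n^2\ln(n/\ln n)$.\medskip

\noindent\underline{Step 1:} Group the terms of the interaction into $k_i$, each consisting of $R$ consecutive translates. Lemma \ref{growth} gives $\ln\Vert\e^{z\cL}A\Vert_2\leq C\e^{C|z|}$, uniformly for complex $h$ in a bounded set. Take $\beta=c\ln n$ with $c$ small, and $\rho=1/2$, in Lemma \ref{conformal}. On that bounded set, we get $\ln\bV_n\leq\bar v_n+Cn^2$.\medskip

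\noindent\underline{Step 2:} We find a bounded complex $h$ with $\ln\bV_n\geq\bar v_n-Cn^2$. Let $0$ be the rightmost site where $A$ acts non-trivially. For orthonormal $|0\rangle,|1\rangle\in\mathbb C^q$, define
\[
G\doteq|1\rangle\langle1|\ ,\quad Q\doteq|1\rangle\langle0|\ ,\quad D\doteq|0\rangle\langle0|-|1\rangle\langle1|\ ,\quad P\doteq G+Q^*\ .
\]
The unitary conjugates of $P$ span $M_q(\mathbb C)$. We can thus choose the two vectors so that $[P_0,A]\neq0$.

Let $h=G_0+\lambda P_0Q_1$. Let $\cH_0$ consist of the local operators on the sites $\leq0$. For $u\geq1$, let $\cH_u$ consist of those on the sites $\leq u$ that are traceless at $u$. Lemma \ref{graded} applies with $\cL_0=\sum_x[G_x,\cdot\,]$ and $\mathcal EY=[P_u,Y]\otimes Q_{u+1}$ on $\cH_u$.

The operator $\cL_0$ is self-adjoint with integer spectrum. Choose an eigenfunctional $\eta$ of $\cL_0$ on $\cH_0$, with eigenvalue $\nu$ and $\eta([P_0,A])\neq0$. On one site, let
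\[
\chi_1\doteq\langle Q,\cdot\,\rangle/\Vert Q\Vert_2^2\ ,\qquad\chi_0\doteq\langle D,\cdot\,\rangle/(2\Vert Q\Vert_2^2)\ .
\]
Then $\chi_s([G,\cdot\,])=s\chi_s$ and $\chi_1(Q)=1$. Since $[P^*,Q]=Q$ and $[P^*,D]=2Q$, we also have $\chi_s([P,\cdot\,])=\chi_1$ for $s=0,1$.

Fix $m\in\mathbb N$. Let $s_j\doteq1$ for $j\leq m$, and $s_j\doteq0$ otherwise. Put $\omega_u\doteq\nu+1+\sum_{1\leq j<u}s_j$ and $\zeta\doteq\nu+1+m+t$, with $t\in[c,2c]$ and $c$ small. Define $\xi$ by
\[
\xi|_{\cH_0}\doteq\eta\big([P_0,(\zeta-\cL_0)^{-1}\,\cdot\,]\big)\ ,\qquad
\xi|_{\cH_u}\doteq\Big(\prod_{1\leq j<u}(\zeta-\omega_j)\Big)\,\eta\otimes\chi_{s_1}\otimes\cdots\otimes\chi_{s_{u-1}}\otimes\chi_1\ .
\]
The above relations give $\xi((\zeta-\cL_0)Y)=\xi(\mathcal EY)$ on each $\cH_u$. That is, $\xi\circ\cL_\gr=\zeta\xi$.

The factors $\zeta-\omega_j$ are $m+t,m-1+t,\ldots,1+t$, followed by $t$ forever. For $c$ small enough, depending on $q$, we get $\Vert\xi\Vert\leq C^mm!$. Moreover, $\xi(A)=\eta([P_0,A])/\zeta+\mathcal O(\zeta^{-2})$.

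Let $m$ range over $C\leq m\leq n/\ln n$, so that $m!\leq\e^n$. By (\ref{eigen}), $|p(\zeta)|\leq\e^{Cn}\Vert p(\cL_\gr)A\Vert_2$ on a compact real set $E$ of measure at least $cn/\ln n$. A monic polynomial of degree $k$ has maximum modulus at least $(|E|/4)^k$ on $E$ \cite[Sections 5.3 and 5.5]{Ransford}. Hence $\bd_k(\cL_\gr)\geq\e^{-Cn}(cn/\ln n)^k$. Lemma \ref{graded} gives the required $h$.\medskip

\noindent\underline{Step 3:} Apply Lemma \ref{harnack}, with $S=4$, to $F=\bar v_n+Cn^2-\ln\bV_n$. It gives $\int_\cK F\leq Cn^2$. For real $h$ and $\beta=c\ln n$, Step 1 shows that $\Delta_n\leq F+Cn^2$. Proposition \ref{sumrule} now yields the first assertion, because
\begin{equation}
\frac1n\sum_{k=2}^n\Big|\ln\frac{\ln k}{\ln n}\Big|\to0\ .\label{slow}
\end{equation}
The second assertion follows from Fatou's lemma.
\end{proof}

\subsection{The Exact Slope for Ising Chains}

Let $X_x,Z_x$ be Pauli matrices, let $A=Z_0$, and let
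\[
H_L=\sum_x\big(g_xX_x-f_xZ_x-J_xZ_xZ_{x+1}\big)\ .
\]
All couplings are independent. The $g_x$, the $f_x$ and the $J_x$ are uniformly distributed on three fixed compact subintervals of $(0,\infty)$, which may be arbitrarily short.

Let $w(I)$ be the largest minus the smallest eigenvalue of the Hamiltonian of an interval $I$. For adjacent intervals, $w$ is additive up to a constant. Testing with product eigenvectors of the $X_x$ shows that $w(I)\geq c|I|$. By the subadditive ergodic theorem, there is a constant $W>0$ such that, almost surely,
\begin{equation}
w([x,y])=W(y-x)+o(|x|+|y|)\ .\label{width}
\end{equation}

\begin{theorem}[Exact growth for the Ising chain]\label{ising}\mbox{}\newline
\emph{(i)} Almost surely, and also if the three intervals reduce to points,
\[
\lim_{n\to\infty}\frac{\ln n}n\Vert\cL^nA\Vert_2^{1/n}=\frac W{2\e}\ .
\]
\emph{(ii)} If the three intervals have positive length, then
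\[
\Dev_n\Big(\frac{\pi W}8\frac k{\ln k}\Big)\to0\quad\text{in probability.}
\]
\end{theorem}

The constant can be understood as follows. To reach a frequency $\omega$, the operator must cover $\omega/W$ sites. Each site takes two commutators, and each commutator costs a factor of about $1/\omega$. At the relevant frequencies, the amplitude is thus about $\e^{-\beta_n|\omega|}$, with
\[
\beta_n\doteq\frac{2\ln n}W\ .
\]
This corresponds to $b_k\approx\pi k/4\beta_n$. The proof requires three lemmata. The first uses the positivity observed by Cao \cite{Cao}.

\begin{lemma}[Transmission through a block]\label{block}\mbox{}\newline
Let $\cL_B$ be the Liouvillean of $B=\{1,\ldots,K\}$ and let $w\doteq w(B)$. There is a unit vector $\psi$ with $\cL_B\psi=w\psi$ such that, for all $\zeta>w$,
\[
\langle\psi,Z_1\rangle\geq\e^{-CK}w^{-2K}\ ,\qquad\big\langle\psi,[-Z_K,(\zeta-\cL_B)^{-1}Z_1]\big\rangle\geq\e^{-CK}\zeta^{-2K}\ .
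\]
The same bounds hold in modulus with $\psi^*$ and $-\zeta$ in place of $\psi$ and $\zeta$.
\end{lemma}

\begin{proof}
Use the orthonormal basis of \emph{strings} $X^aZ^b$, $a,b\in\{0,1\}^K$. One has
\[
[X_x,X^aZ^b]=(1-(-1)^{b_x})X^{a+e_x}Z^b\ ,\qquad[-Z^{b'},X^aZ^b]=(1-(-1)^{a\cdot b'})X^aZ^{b+b'}\ .
\]
So $\cL_B$ is a symmetric matrix with non-negative entries, and its non-zero entries are at least $c$. It has a non-negative unit eigenvector $\psi$ for its top eigenvalue $w$.

Both extreme eigenvalues of the block Hamiltonian are simple, by the Perron--Frobenius theorem in the $Z$-basis (after conjugation by $\prod_xZ_x$ for the lowest one). Hence $\psi=2^{K/2}|\varphi_+\rangle\langle\varphi_-|$ with unit vectors $\varphi_\pm$. We first show that
\begin{equation}
\psi(s_0)\geq\e^{-CK}\ ,\qquad s_0\doteq X_1\cdots X_K\ .\label{overlap}
\end{equation}

View $\psi^2$ as a probability on strings. The probability that a string is trivial on an interval $I$ is $2^{-|I|}$ times the squared Hilbert--Schmidt norm of $\mathrm{Tr}_I|\varphi_+\rangle\langle\varphi_-|$. This is at most $2^{-|I|}$. The expected number of trivial intervals is thus at most $K$. So some string $s$ has at most $2K$ trivial intervals and satisfies $\psi(s)^2\geq4^{-K}/2$. As $\psi\perp1$, we have $s\neq1$.

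Cut $B$ into segments, each containing exactly one non-trivial site of $s$. Their lengths satisfy $\sum_ij_i^2\leq CK$. In a segment of length $j$, at most $3j$ non-zero entries lead from $s$ to the string with $X$ at every site. Indeed, a bond term puts $Z$ on the next site, and two on-site terms turn this $Z$ into $X$.

Dropping the bonds between segments only decreases the entries of $\e^{\cL_B}$. Therefore
\[
\e^{\cL_B}(s_0,s)\geq\prod_i\frac{c^{3j_i}}{(3j_i)!}\geq\e^{-CK}\ .
\]
Since $\psi=\e^{-w}\e^{\cL_B}\psi$ and $w\leq CK$, this proves (\ref{overlap}).

Now follow the path
\[
Z_1\to X_1Z_1\to X_1Z_2\to X_1X_2Z_2\to\cdots\to X_1\cdots X_KZ_K\to s_0\ ,
\]
which has $2K$ steps. The first bound follows from $\psi=(\cL_B/w)^{2K}\psi$. For the second, keep only the first $2K-1$ steps of this path in the Neumann series of the resolvent, all of whose terms are non-negative. The last assertion follows by taking adjoints.
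\end{proof}

Next, consider consecutive intervals $B_0,B_1,\ldots$, called \emph{units}, with $B_0$ starting at site $0$. Each unit carries a Hamiltonian whose Liouvillean $\cL^{(u)}$ is normal. Let $Q_u$ be the matrix $Z$ at the first site of $B_u$, so that $Q_0=A$. Let $P_u$ be $-Z$ at its last site, multiplied by a number in a fixed compact subset of $(0,\infty)$.

For $u\geq1$, let $\cH_u$ be the space of operators on $B_0\cup\cdots\cup B_u$ whose partial trace over $B_u$ vanishes. Let $\cH_0$ be the algebra of $B_0$. Lemma \ref{graded} applies to $\cL_0=\sum_u\cL^{(u)}$ and $\cL_1=\sum_u[P_uQ_{u+1},\cdot\,]$, with $\mathcal EY=[P_u,Y]\otimes Q_{u+1}$ on $\cH_u$.

\begin{lemma}[Eigenfunctionals]\label{units}\mbox{}\newline
For $u\leq\bar u$, let $\psi_u$ be a unit eigenvector of $\cL^{(u)}$ with eigenvalue $\nu_u$, and let $\zeta_u\doteq\nu_u+\cdots+\nu_{\bar u}$. Assume that $\Vert(\zeta_u-\cL^{(u)})^{-1}\Vert\leq1$ for $u<\bar u$. Define
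\[
\phi_{\bar u}\doteq\langle\psi_{\bar u},\cdot\,\rangle\ ,\qquad\phi_u\doteq\big\langle\psi_u,[P_u,(\zeta_u-\cL^{(u)})^{-1}\,\cdot\,]\big\rangle\quad(u<\bar u)\ .
\]
Then, for every polynomial $p$,
\[
\Vert p(\cL_\gr)A\Vert_2\geq C^{-\bar u-1}|p(\zeta_0)|\prod_{u=0}^{\bar u}|\phi_u(Q_u)|\ .
\]
\end{lemma}

\begin{proof}
Set $\xi\doteq0$ on $\cH_u$ for $u>\bar u$, and otherwise
\[
\xi|_{\cH_u}\doteq\Big(\prod_{u<u'\leq\bar u}\phi_{u'}(Q_{u'})\Big)\,\langle\psi_0\otimes\cdots\otimes\psi_{u-1},\cdot\,\rangle\otimes\phi_u\ .
\]
By normality, $\langle\psi_u,\cL^{(u)}\,\cdot\,\rangle=\nu_u\langle\psi_u,\cdot\,\rangle$. Hence $\xi((\zeta_0-\cL_0)Y)=\xi(\mathcal EY)$ on each $\cH_u$. Also $\Vert\phi_u\Vert\leq C$, so that $\Vert\xi\Vert\leq C^{\bar u+1}$. Apply (\ref{eigen}).
\end{proof}

\begin{lemma}[An extremal problem]\label{extremal}\mbox{}\newline
Let $E\subset\mathbb R$ be such that every point of $[-8n/\beta_n,8n/\beta_n]$ is within $n^{-3}$ of $E$. For large $n$, every monic polynomial $p$ of degree $k\leq n$ satisfies
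\[
\sup_{\omega\in E}|p(\omega)|\e^{-\beta_n|\omega|}\geq n^{-C}k!\Big(\frac\pi{4\beta_n}\Big)^k\ .
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta_n$, and let $\Theta$ be the supremum of $|p(\omega)|\e^{-\beta|\omega|}$ over the whole interval. Markov's inequality $\sup_I|p'|\leq2n^2\sup_I|p|$, for intervals $I$ of length one, shows that $\Theta$ is at most $n^C$ times the supremum over $E$.

By Chebyshev's growth bound outside $[-n/\beta,n/\beta]$, we have, for $|\omega|=sn/\beta$ and $s\geq8$,
\[
|p(\omega)|\e^{-\beta|\omega|}\leq(2\e s)^n\e^{-sn}\Theta\leq\e^{-sn/2}\Theta\ .
\]
Consequently, $\int|p|^2\mathrm d\sigma\leq Cn\Theta^2$ for the probability measure $\mathrm d\sigma\doteq\frac{2\beta}\pi\,\mathrm{sech}(2\beta\omega)\,\mathrm d\omega$. The orthogonal polynomials of $\sigma$ are Meixner--Pollaczek polynomials \cite[Section 9.7]{KLS}. The monic one of degree $k$ has norm $k!(\pi/4\beta)^k$, and this is the minimum over monic polynomials.
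\end{proof}

\begin{proof}[Proof of Theorem \ref{ising}]
Fix a realization satisfying (\ref{width}), and a small $\varepsilon>0$. Let $\beta'\doteq(1-\varepsilon)\beta_n$ and $K\doteq\lfloor\sqrt n\rfloor$. Terms $o(\cdot)$ may depend on $\varepsilon$ and on the realization.\medskip

\noindent\underline{Step 1 (upper bound):} Apply Lemma \ref{growth} to $k_{2x}=g_xX_x$ and $k_{2x+1}=-f_xZ_x-J_xZ_xZ_{x+1}$, with $I_0=\{0\}$. By (\ref{width}), $\Vert\cL_I\Vert\leq(1+\varepsilon)W|I|/2+C_\varepsilon$ for all intervals $I\ni0$, where $C_\varepsilon$ depends on the realization.

We also allow at most $C\sqrt n$ couplings to be changed by complex amounts, of total modulus at most $2n^{3/4}$. For $|\mathrm{Re}\,z|\leq\beta'$ and $|z|=\mathcal O(\ln n)$, we can then take $\gamma=(1-\varepsilon^2)\ln n$ and $\gamma_0=\mathcal O(n^{3/4}\ln n)$. Uniformly in these changes,
\begin{equation}
\ln\Vert\e^{z\cL}A\Vert_2\leq o(n)\ .\label{upper1}
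\end{equation}
By Lemma \ref{conformal} with $\rho=1-\varepsilon$, for large $n$,
\begin{equation}
\ln\bV_n\leq v_n(\beta_n)+C_0\varepsilon n^2\ ,\label{upper2}
\end{equation}
with a universal constant $C_0$.\medskip

\noindent\underline{Step 2 (blocks):} Consider consecutive blocks of $K$ sites, starting at a site in $[0,C\ln n]$. Give them their actual Hamiltonians, and let $w_1,w_2,\ldots$ be their widths. Given $|\omega|\leq8n/\beta_n$, let $m\geq1$ be minimal with $w_1+\cdots+w_m\geq|\omega|$.

Then $mK\leq Cn/\ln n$. By (\ref{width}) and approximate additivity, $WmK=|\omega|+o(n/\ln n)$, uniformly in $\omega$. Use the first $m$ blocks as the last units in Lemma \ref{units}. Take the eigenvectors $\psi$ of Lemma \ref{block} if $\omega\geq0$, and their adjoints otherwise.

The resolvent condition holds on the blocks because all $w_j\geq1$. Since $|\zeta_u|\leq n$, their contribution satisfies
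\begin{equation}
\prod_{\text{blocks}}|\phi_u(Q_u)|\geq\e^{-CmK}n^{-2mK}\geq\e^{-\beta_n|\omega|-o(n)}\ .\label{blocks}
\end{equation}

\noindent\underline{Step 3 (proof of (i)):} Cauchy's estimate and (\ref{upper1}) give $\Vert\cL^nA\Vert_2\leq n!\,\beta'^{-n}\e^{o(n)}$.

For the lower bound, let the units be just the blocks, starting at $0$, with the actual $J_x$ included in the $P_u$. In the basis of strings, $\cL$ dominates $\cL_\gr$ entrywise, and both are non-negative. Take $\omega=n/\beta_n$. Lemma \ref{units} and (\ref{blocks}) then give
\[
\Vert\cL^nA\Vert_2\geq\Vert\cL_\gr^nA\Vert_2\geq(n/\beta_n)^n\e^{-n-o(n)}\ .
\]
Let $n\to\infty$ and then $\varepsilon\to0$.\medskip

\noindent\underline{Step 4 (tuning the frequency):} For (ii), we need a dense set of frequencies. Choose a constant $C_1$ such that every block has width at most $C_1K$. Let $r$ be minimal with $2^rn^{-3}\geq C_1K$, so that $r=\mathcal O(\ln n)$.

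Take the single sites $0,\ldots,r$ as the first units, with Hamiltonians
\[
\frac{\epsilon_u}{2\sqrt2}(X_u+Z_u)\ ,\qquad\epsilon_u\doteq2^un^{-3}\quad(u<r)\ ,\qquad\epsilon_r\doteq i\ .
\]
Follow them by $m_*=\lceil Cn/(K\ln n)\rceil$ blocks, enough for Step 2. Set $J_{-1}$ and the coupling after the last block to zero. Set the couplings between consecutive units equal to $\lambda$.

On a single-site unit, $\cL^{(u)}$ is normal, with eigenvalues $0,\pm\epsilon_u$. Choose $\nu_u=\pm\epsilon_u$ for $u<r$, and $\nu_r=i$. For $u<r$, $\zeta_u$ has imaginary part one, while the spectrum of $\cL^{(u)}$ is real. For $u=r$, $|\mathrm{Re}\,\zeta_r|\geq1$, while the spectrum is imaginary. So the resolvent condition holds.

Decompose $Z$ into its eigencomponents $Z^{(0)},Z^{(\pm)}$ for $\cL^{(u)}$, and say $\nu_u=\epsilon_u$. The functional $\langle\psi_u,[Z,\cdot\,]\rangle$ vanishes on $Z^{(-)}$ and on $Z$ itself. On $Z^{(+)}$, its modulus is a non-zero absolute constant. Hence
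\[
|\phi_u(Q_u)|=c\Big|\frac1{\zeta_u-\nu_u}-\frac1{\zeta_u}\Big|\geq cn^{-5}\ .
\]
The other sign is identical. These $r+1$ units thus cost a factor $\e^{-o(n)}$ in total.

The sums $\sum_{u<r}\pm\epsilon_u$ are all the odd multiples of $n^{-3}$ of modulus less than $2^rn^{-3}$. Together with Step 2, the real parts of the available $\zeta_0$ therefore form a set $E$ as in Lemma \ref{extremal}. By Lemma \ref{units} and (\ref{blocks}),
\[
\Vert p(\cL_\gr)A\Vert_2\geq\e^{-o(n)}\sup_{\omega\in E}|p(\omega+i)|\e^{-\beta_n|\omega|}\ .
\]
Lemmata \ref{extremal} and \ref{graded} now give $\lambda$, with $|\lambda|=1$, for which the modified chain satisfies
\begin{equation}
\ln\bV_n\geq v_n(\beta_n)-o(n^2)\ .\label{lower}
\end{equation}

\noindent\underline{Step 5 (proof of (ii)):} Let $\theta\in\mathbb C^N$ collect the couplings that were modified in Step 4. Their positions are deterministic, and $N\leq C\sqrt n$. Given all other couplings, the actual value of $\theta$ is uniform on a box $\cK$ with fixed side lengths.

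Use the $\ell^1$-norm. Both $\cK$ and the point $\theta_0$ of Step 4 lie in a ball of radius $\rho=C\sqrt n$. By (\ref{upper2}),
\[
F(\theta)\doteq v_n(\beta_n)+C_0\varepsilon n^2-\ln\bV_n(\theta)
\]
is non-negative and plurisuperharmonic for $\Vert\theta\Vert_1<n^{3/4}$. By (\ref{lower}), $F(\theta_0)\leq2C_0\varepsilon n^2$ for large $n$.

Apply Lemma \ref{harnack} with $S=cn^{1/4}$ and $MN\leq Cn$. Its constant is then bounded in $n$. Almost surely, for large $n$, the conditional expectation of $F$ is thus at most $C\varepsilon n^2$, with $C$ independent of $\varepsilon$. By Markov's inequality and dominated convergence,
\[
\limsup_{n\to\infty}\mathbb P\big(F>\sqrt\varepsilon\,n^2\big)\leq C\sqrt\varepsilon\ .
\]
Use Proposition \ref{sumrule} with $\beta'$. By (\ref{upper1}), $\Delta_n\leq F+C\varepsilon n^2$ for large $n$. Outside an event of asymptotic probability at most $C\sqrt\varepsilon$, we therefore have
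\[
\frac1n\sum_{1\leq k\leq n/2}\Big|\ln\frac{8(1-\varepsilon)b_k\ln n}{\pi Wk}\Big|\leq\Psi(C\sqrt\varepsilon)\ .
\]
Use (\ref{slow}) and let $\varepsilon\to0$.
\end{proof}

\begin{remark}\mbox{}\newline
For any translation-invariant nearest-neighbour chain with spectral width $W$ per site, Lemmata \ref{conformal} and \ref{growth} give
\[
\limsup_{n\to\infty}\frac{\ln n}n\,(b_1\cdots b_n)^{1/n}\leq\frac{\pi W}{4\e}\ .
\]
This suggests that $\alpha=\pi W/4$ for generic nearest-neighbour chains, where a single commutator suffices to cover a new site. We have not proved this. What is missing is a substitute for Lemma \ref{block} in the absence of positivity and, for clean chains, a substitute for the disorder in Step 5.
\end{remark}

\end{document}
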